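# Concavity of Rényi entropy for Gaussian mixtures in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eskenazis and Gavalakis proved that the Rényi entropy of order $\alpha\ge1$ of a weighted sum of independent scalar Gaussian mixtures is concave in the squared weights. They asked whether this extends to $\mathbb R^d$. We prove that it does for every integer $\alpha\ge2$ and every real $\alpha\ge\max\{d,2d-3\}$. We also prove that it fails for every $\alpha\in[1,d)\setminus\{2,3,\dots\}$. This determines the admissible orders for $d\le3$, and shows that the Shannon case fails in the plane. For covariances ordered in the positive semidefinite sense, we determine the admissible orders $\alpha>1$ in every dimension. Finally, we improve their central limit theorem for the Fisher information matrix.

## 1. Introduction

Let $\varphi_\Sigma$ be the centered Gaussian density on $\mathbb R^d$ with covariance $\Sigma$. A *Gaussian mixture* is a random vector $X_A=A^{1/2}Z$, where $A$ is a random positive definite matrix and $Z$ is an independent standard Gaussian vector. Its density is $f_A=\mathbb E\varphi_A$.

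For $X$ with density $f$ and $1<\alpha<\infty$, the Rényi entropy and entropy power are
$$h_\alpha(X)=-\frac{\alpha}{\alpha-1}\log\|f\|_\alpha\in[-\infty,\infty),\qquad N_\alpha(X)=e^{2h_\alpha(X)/d}.$$
We put $h_\infty=-\log\|f\|_\infty$ and $h_1=-\int f\log f$, with the same definition of $N_\alpha$.

Let $\mathcal A_d$ be the set of $\alpha\in[1,\infty]$ such that, for all $n$ and all independent Gaussian mixtures $X_1,\dots,X_n$ in $\mathbb R^d$, the function
$$s\longmapsto h_\alpha\Big(\sum_{i=1}^n\sqrt{s_i}\,X_i\Big)\tag{1}$$
is concave on the simplex $\{s_i\ge0,\ \sum s_i=1\}$. For $\alpha=1$ we require this whenever the entropies are finite.

### Known results

Eskenazis, Nayar and Tkocz [ENT] proved that (1) is Schur concave for $d=1$, $\alpha\ge1$ and identically distributed summands. The main theorem of Eskenazis and Gavalakis [EG, Theorem 2] strengthens this to
$$\mathcal A_1=[1,\infty].$$
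In [EG, Remark 8] they ask about $\mathbb R^d$. They show, using an example of Cadilhac, that their pointwise argument breaks down there. To my knowledge the question has remained open.

Later work concerns other classes of distributions or other functionals. Luo [L] disproved the conjecture of Ball, Nayar and Tkocz [BNT] for log-concave variables, which had motivated [EG]. Pang [P] and Vu Khac Ky [V] proved that equal weights maximize the entropy for uniform summands. Malliaris [M] gave Fourier criteria for Schur monotonicity of functionals of weighted sums.

### New results

Put $\alpha_d=\max\{d,2d-3\}$.

**Theorem 1.** For every $d\ge1$,
$$\{2,3,\dots\}\cup[\alpha_d,\infty]\ \subseteq\ \mathcal A_d\ \subseteq\ \{2,3,\dots\}\cup[d,\infty].$$
In particular,
$$\mathcal A_2=[2,\infty],\qquad \mathcal A_3=\{2\}\cup[3,\infty],\qquad \bigcap_{d\ge1}\mathcal A_d=\{2,3,\dots\}\cup\{\infty\}.$$

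The case $d=1$ is the theorem of [EG]. For $\alpha>1$, the first inclusion follows from a stronger result, which extends Minkowski's determinant inequality to random matrices.

**Theorem 2.** Let $\alpha\in(1,\infty]$ be an integer or satisfy $\alpha\ge\alpha_d$. For random positive definite $d\times d$ matrices $A,B$ with any joint law,
$$N_\alpha(X_{A+B})\ge N_\alpha(X_A)+N_\alpha(X_B).\tag{2}$$
Consequently, for independent Gaussian mixtures $X_i$ in $\mathbb R^d$, the entropy power $N_\alpha(\sum\sqrt{s_i}X_i)$ is concave in $s\in[0,\infty)^n\setminus\{0\}$.

For independent $A,B$, inequality (2) is the Rényi entropy power inequality with constant $1$. Equality holds for Gaussians with proportional covariances. For general independent vectors the inequality is known with smaller constants [BC, RS], and the constant $1$ can fail.

Along increasing directions we obtain the exact range in every dimension.

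**Theorem 3.** For $d\ge1$ and $\alpha\in(1,\infty]$, the following are equivalent.

1. $\alpha$ is an integer or $\alpha\ge d$.
2. $h_\alpha(X_A)\le h_\alpha(X_B)$ whenever $A\preceq B$ almost surely.
3. $t\mapsto h_\alpha(X_{(1-t)A+tB})$ is concave on $[0,1]$ whenever $A\preceq B$ almost surely.

So for these orders, (1) is nondecreasing and concave in each $s_i$ separately.

The counterexamples in Theorem 1 have three summands. For Shannon entropy two suffice, so [EG, Theorem 1] does not extend to the plane either.

**Theorem 4.** Let $X_1,X_2$ be independent Gaussian mixtures in $\mathbb R^2$ with random covariances
$$I\pm3\varepsilon\begin{pmatrix}1&0\\0&-1\end{pmatrix}\qquad\text{and}\qquad I\pm\varepsilon\begin{pmatrix}0&1\\1&0\end{pmatrix},$$
where the signs are uniform. For all small $\varepsilon>0$, the function $t\mapsto h_1(\sqrt tX_1+\sqrt{1-t}X_2)$ is not concave on $[0,1]$.

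Our last result concerns the Fisher information matrix $\mathcal I(X)=\int\nabla f\,\nabla f^T/f$. Matrix norms are operator norms.

**Theorem 5.** Let $X_i$ be independent copies of $X_A$, where $\bar A=\mathbb EA$ exists, and let $0<\delta\le1$. Put $B=\bar A^{-1/2}A\bar A^{-1/2}$, and suppose that
$$m_+=\mathbb E\|B-I\|^{1+\delta}<\infty,\qquad m_-=\mathbb E\|B^{-1}\|^{1+\delta}<\infty.$$
Then for every unit vector $a\in\mathbb R^n$,
$$\Big\|\bar A^{1/2}\,\mathcal I\Big(\sum a_iX_i\Big)\bar A^{1/2}-I\Big\|\le4\,m_-\max\{1,m_+\}\,\|a\|_{2+2\delta}^{2+2\delta}.$$

Under the same hypotheses, [EG, Theorem 7] gives a bound of order $\log^\delta(d+1)\,\|a\|_{2+2\delta}^{2\delta/(1+\delta)}$. Theorem 5 removes the dimensional factor. For equal weights it improves the rate from $n^{-\delta^2/(1+\delta)^2}$ to $n^{-\delta}$, which matches the one-dimensional exponent of [BCG].

**What remains open.** For $d\ge4$, Theorems 1 and 2 leave the non-integer orders in $(d,2d-3)$ undecided.

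### Method

Integer orders and $\alpha=\infty$ are elementary, so the work lies in the non-integer orders. A duality step from [ENT, EG] reduces the problem to the sign of a second derivative. We write this derivative as the expectation of a polynomial in a sum of "$\alpha-1$" independent random matrices. This formal expectation is nonnegative on an explicit cone of polynomials, and determinant identities place our polynomial in that cone.

The idea of extrapolating from integer exponents comes from Bennett, Carbery and Tao [BCT]; see also [T]. Our positivity lemma is a relative of Grigoriev's knapsack lemma [G]. Sets of exponents of the same shape occur in the FitzGerald–Horn theorem [FH].

## 2. Reduction to a single Gaussian

In Sections 2–4, $1<\alpha<\infty$ and $\beta=\alpha-1$, unless stated otherwise. Let $\mathbb S$ be the space of symmetric $d\times d$ matrices and $\mathbb S_+$ the positive semidefinite cone. Let $\mathcal G$ be the class of functions
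$$g(x)=\int e^{-x^TPx/2}\,d\mu(P),$$
where $\mu$ is a compactly supported probability measure on $\mathbb S_+$. For $\Sigma\succ0$ put
$$F_g(\Sigma)=\int g^\beta\varphi_\Sigma\in(0,1].$$

**Proposition 6.** Let $g\in\mathcal G$, $\Sigma\succ0$ and $D\in\mathbb S$. The function $t\mapsto\log F_g(\Sigma+tD)$ is convex on $\{t:\Sigma+tD\succ0\}$ in each of the following cases:

- (a) $\alpha$ is an integer;
- (b) $\alpha\ge d$ and $D\succeq0$;
- (c) $\alpha\ge\alpha_d$.

We prove this in Section 4. The next lemma transfers it to entropies.

**Lemma 7.** Let $A,B,V$ be random positive definite matrices and let $0<t<1$. Suppose that $F_g(V)\le F_g(A)^{1-t}F_g(B)^t$ almost surely, for each $g\in\mathcal G$. Then
$$h_\alpha(X_V)\ge(1-t)h_\alpha(X_A)+t\,h_\alpha(X_B).$$

*Proof.* Put $g_k=\mathbb E[\varphi_V\mathbf 1_{\{k^{-1}I\preceq V\preceq kI\}}]$. For large $k$, this is a positive multiple of an element of $\mathcal G$ and lies in $L^\alpha$. Also $g_k\uparrow f_V$. By the hypothesis and Hölder's inequality,
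$$\begin{aligned}\|g_k\|_\alpha^\alpha\le\int g_k^\beta f_V=\mathbb EF_{g_k}(V)&\le\Big(\int g_k^\beta f_A\Big)^{1-t}\Big(\int g_k^\beta f_B\Big)^t\\&\le\|g_k\|_\alpha^{\beta}\,\|f_A\|_\alpha^{1-t}\|f_B\|_\alpha^t.\end{aligned}$$
Divide by $\|g_k\|_\alpha^\beta$ and let $k\to\infty$. ∎

**Proof that 1 implies 2 and 3 in Theorem 3.** Statement 3 follows from Proposition 6(a),(b) and Lemma 7, applied to each subinterval of $[0,1]$.

A convex function on $[0,\infty)$ that is bounded above is nonincreasing. Hence $F_g(\Sigma+D)\le F_g(\Sigma)$ for $D\succeq0$. Lemma 7, with $(A,A,B)$ in place of $(A,B,V)$, gives statement 2.

Now let $\alpha=\infty$. The function $f_A$ is lower semicontinuous and maximal at $0$, so
$$\|f_A\|_\infty=\mathbb E\det(2\pi A)^{-1/2}.$$
The function $\det^{-1/2}$ is decreasing and log-convex. This gives statement 2. By Hölder's inequality it also gives statement 3, even without the assumption $A\preceq B$. ∎

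**Proof of Theorem 2 and of the first inclusion in Theorem 1.** By Proposition 6(a),(c) and Lemma 7, or by the last paragraph if $\alpha=\infty$, the map $A\mapsto h_\alpha(X_A)$ is concave on random positive definite matrices. Also $N_\alpha(X_{cA})=cN_\alpha(X_A)$ for $c>0$.

Let $a=N_\alpha(X_A)$ and $b=N_\alpha(X_B)$. If $ab=0$, then (2) follows from the monotonicity just proved. Otherwise $X_{A/a}$ and $X_{B/b}$ have entropy $0$. The matrix $(A+B)/(a+b)$ is a convex combination of $A/a$ and $B/b$, so its mixture has nonnegative entropy. This is (2).

For independent mixtures $X_i=X_{A_i}$, the sum $\sum\sqrt{s_i}X_i$ has the law of $X_{\sum s_iA_i}$ with the $A_i$ independent. Its entropy power is therefore superadditive and $1$-homogeneous in $s$, hence concave. So its logarithm is concave too. The only other case of the inclusion is $d=\alpha=1$, which is [EG, Theorem 2]. ∎

**Remark.** The restrictions on $\alpha$ come from noncommutativity. If $A$ and $B$ are almost surely diagonal, the proof of Lemma 7 uses only measures $\mu$ on diagonal matrices. Then $g(\Sigma^{1/2}z)^\beta$ is log-convex and nonincreasing in the diagonal matrix $\Sigma$ for each $z$, as in [EG]. So (2) holds for all $\alpha>1$ in that case.

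## 3. Sums of a non-integer number of random matrices

Let $\nu$ be a compactly supported probability measure on $\mathbb S_+$. Let $P_1,P_2,\dots$ be independent with law $\nu$, and put $S_n=P_1+\dots+P_n$. Write $(z)_j=z(z-1)\cdots(z-j+1)$ and $[r]=\{1,\dots,r\}$.

For an $r$-linear form $M$ on $\mathbb S$, grouping equal indices gives
$$\mathbb EM(S_n,\dots,S_n)=\sum_\pi(n)_{|\pi|}\,\mathbb EM(P_{\pi(1)},\dots,P_{\pi(r)}).\tag{3}$$
Here $\pi$ runs over the partitions of $[r]$, the blocks of each are numbered $1,\dots,|\pi|$, and $\pi(i)$ is the number of the block containing $i$.

Thus, for a polynomial $q$ on $\mathbb S$, the quantity $\mathbb Eq(S_n)$ is a polynomial in $n$ of degree at most $\deg q$. Its coefficients are polynomials in the moments of $\nu$. We denote its value at $z\in\mathbb C$ by $\mathcal E_z^\nu[q]$, or by $\mathcal E_z[q]$. This is linear in $q$, but it need not be nonnegative on nonnegative polynomials.

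For an integer $\ell\ge1$, let $\mathcal K_\ell$ be the convex cone generated by the polynomials
$$u(P)^T\,M(P,\dots,P)\,u(P),\tag{4}$$
where:

- $u$ is a vector of real polynomials of degree at most $m$;
- $M$ is an $r$-linear map into symmetric matrices, positive semidefinite whenever all its arguments lie in $\mathbb S_+$;
- $r,m\ge0$ and $r+m\le\ell$.

Taking $r=0$ shows that $\mathcal K_\ell$ contains the squares of all polynomials of degree at most $\ell$.

**Lemma 8.** If $q\in\mathcal K_\ell$ and $\beta\ge\ell-1$, then $\mathcal E_\beta^\nu[q]\ge0$.

*Proof.* First let $w$ be a real polynomial of degree at most $m$. Then $w(S_n)$ is symmetric in $P_1,\dots,P_n$, and is a sum of terms each depending on at most $m$ of them. For $n\ge m$, the orthogonal Hoeffding decomposition [H] therefore gives
$$\mathcal E_n[w^2]=\sum_{k=0}^m\frac{(n)_k}{k!}\,\mathbb Ew_{k,n}^2,\tag{5}$$
where
$$w_{k,n}=\sum_{J\subseteq[k]}(-1)^{k-|J|}\,\mathbb E\big[w(S_n)\mid(P_j)_{j\in J}\big].$$
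The conditional expectation here equals $\mathcal E_{n-|J|}[w(\sum_{j\in J}P_j+\cdot\,)]$. It is a real polynomial in $n$ with bounded random coefficients. So both sides of (5) are polynomials in $n$, and (5) holds with $n$ replaced by any real $\gamma$. If $\gamma\ge m-1$, then $(\gamma)_k\ge0$ for all $k\le m$. Hence
$$\mathcal E_\gamma[w^2]\ge0\qquad\text{for }\gamma\ge m-1.\tag{6}$$

Now let $q$ have the form (4). Expand $M(S_n,\dots,S_n)$ as in (3), and in the term indexed by $\pi$ condition on $P_1,\dots,P_{|\pi|}$. With $M_\pi=M(P_{\pi(1)},\dots,P_{\pi(r)})\succeq0$, we get for $n\ge r$
$$\mathcal E_n[q]=\sum_\pi(n)_{|\pi|}\;\mathbb E\,\mathcal E_{n-|\pi|}\Big[\big|M_\pi^{1/2}u(S_{|\pi|}+\cdot\,)\big|^2\Big].$$
This is again an identity between polynomials in $n$, so we may put $n=\beta$. Since $|\pi|\le r$ and $\beta\ge r+m-1$, we have $(\beta)_{|\pi|}\ge0$ and $\beta-|\pi|\ge m-1$. By (6), every term is nonnegative. ∎

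## 4. Proof of Proposition 6

We use the Gaussian integral
$$\int e^{-x^TPx/2}\varphi_\Sigma(x)\,dx=\det(I+\Sigma P)^{-1/2}=\det(I+P^{1/2}\Sigma P^{1/2})^{-1/2}.\tag{7}$$
It is log-convex in $\Sigma$. For a positive integer $n$, we have $g^n=\int e^{-x^TPx/2}d\mu^{*n}(P)$. Mixtures of log-convex functions are log-convex, so (a) follows.

For (b) and (c), it suffices to show that the second derivative at $t=0$ is nonnegative, since $\Sigma$ is arbitrary. The class $\mathcal G$ is invariant under linear changes of variable. We may therefore assume
$$\Sigma=I,\qquad D=\operatorname{diag}(\delta_1,\dots,\delta_d).$$

Write $F(t)=F_g(I+tD)$ and fix $c=-F'(0)/F(0)$. Define the polynomial $H$ on $\mathbb R^d$ by $H\varphi_I=\partial_t^2(e^{ct}\varphi_{I+tD})|_{t=0}$. Then
$$F(0)\,(\log F)''(0)=(e^{ct}F)''(0)=\int g^\beta H\varphi_I.\tag{8}$$

### Step 1: a formula for the second derivative

Put
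$$\Delta(P)=\det(I+P),\qquad R(P)=P\operatorname{adj}(I+P)=\Delta(P)I-\operatorname{adj}(I+P).$$
Both are polynomial of degree at most $d$, and $R$ is symmetric. We have
$$\det(I+(I+tD)P)=\Delta\cdot\det(I+tDR/\Delta).$$
Differentiating (7) therefore gives
$$\int e^{-x^TPx/2}H(x)\varphi_I(x)\,dx=\Delta(P)^{-5/2}q(P),$$
where
$$q=\Big(c\Delta-\tfrac12\operatorname{tr}(DR)\Big)^2+\tfrac12\operatorname{tr}(DRDR).\tag{9}$$

Let $W=\sum_{i=1}^5Z_iZ_i^T$, with independent standard Gaussian vectors $Z_i$. By (7),
$$\Delta(P)^{-5/2}=\mathbb Ee^{-\operatorname{tr}(PW)/2}.$$
Define
$$G(W)=\int e^{-\operatorname{tr}(PW)/2}d\mu(P)\in(0,1],\qquad d\mu_W(P)=\frac{e^{-\operatorname{tr}(PW)/2}}{G(W)}\,d\mu(P).$$
We claim that
$$\int g^zH\varphi_I=\mathbb E\big[G(W)^z\,\mathcal E_z^{\mu_W}[q]\big]\qquad\text{whenever }\operatorname{Re}z>0.\tag{10}$$

For a positive integer $z=n$, both sides equal $\mathbb E\int q(P)e^{-\operatorname{tr}(PW)/2}d\mu^{*n}(P)$.

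All the probability measures $\mu_W$ have the same compact support. So $\mathcal E_z^{\mu_W}[q]$ is a polynomial in $z$ of degree at most $2d$, with coefficients bounded uniformly in $W$. Since $0<g\le1$ and $0<G\le1$, the difference of the two sides of (10), divided by $(1+z)^{2d}$, is bounded and holomorphic on the right half-plane. It vanishes at the positive integers. These violate the Blaschke condition, because $\sum n/(1+n^2)=\infty$. Hence the difference vanishes identically, which proves (10).

By (8), (10) and Lemma 8, it remains to show that $q\in\mathcal K_\ell$ for some $\ell\le\alpha$. The square in (9) lies in $\mathcal K_d$. Also
$$\operatorname{tr}(DRDR)=\sum_{i,j}\delta_i\delta_jR_{ij}^2$$
lies in $\mathcal K_d$ if $D\succeq0$ or $d=1$. This proves (b), and (c) for $d=1$.

### Step 2: indefinite directions

Let $d\ge2$. We show that $\operatorname{tr}(DRDR)\in\mathcal K_{\alpha_d}$ for every diagonal $D$.

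Write $R=R_1+\dots+R_d$, with $R_k$ homogeneous of degree $k$. Let $P_J$ be the principal submatrix indexed by $J\subseteq[d]$, with $\det P_\emptyset=1$, and let $Q=\operatorname{adj}P$. From $R=\Delta I-\operatorname{adj}(I+P)$ and $\Delta=\sum_J\det P_J$, we obtain
$$(R_k)_{ii}=\sum_{J\ni i,\ |J|=k}\det P_J,\qquad R_d=(\det P)I,\qquad R_{d-1}=(\operatorname{tr}Q)I-Q.\tag{11}$$
We treat the terms $\operatorname{tr}(DR_kDR_l)$, which are symmetric in $k$ and $l$, in three groups.

**(i) Every term $\operatorname{tr}(DR_kDR_l)$ lies in $\mathcal K_{k+l}$.**

Let $\mathbf R_k$ be the symmetric $k$-linear map with $\mathbf R_k(P,\dots,P)=R_k(P)$. The first formula in (11) holds in every orthonormal basis. So for a unit vector $\theta$ and $P_1,\dots,P_k\in\mathbb S_+$, the number $\theta^T\mathbf R_k(P_1,\dots,P_k)\theta$ is a sum of mixed discriminants of positive semidefinite matrices. These are nonnegative: by multilinearity it suffices to consider rank-one arguments $v_iv_i^T$, where the value is $\det(v_1,\dots,v_k)^2/k!$.

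Thus $\mathbf R_k\succeq0$ on $\mathbb S_+^k$. The $(k+l)$-linear form
$$\operatorname{tr}\big(D\mathbf R_k(P_1,\dots,P_k)D\cdot\mathbf R_l(P_{k+1},\dots,P_{k+l})\big)$$
is then nonnegative on $\mathbb S_+^{k+l}$, being the trace of a product of two positive semidefinite matrices. This gives the form (4) with $r=k+l$ and $m=0$.

**(ii) Every term $\operatorname{tr}(DR_dDR_l)$ lies in $\mathcal K_d$.**

This term equals $\det P\sum_i\delta_i^2(R_l)_{ii}$. By (11), it suffices to prove that
$$\det P\cdot\det P_J\in\mathcal K_d\qquad\text{for every }J\subseteq[d].\tag{12}$$

Let $r=d-|J|$. Let $M(P_1,\dots,P_r)$ be the compression of $P_1\otimes\dots\otimes P_r$ to the antisymmetric tensors. It is positive semidefinite on $\mathbb S_+^r$, and $M(P,\dots,P)=\Lambda^rP$, the matrix of $r\times r$ minors of $P$.

Let $e_{J^c}$ be the unit basis vector of $\Lambda^r\mathbb R^d$ indexed by the complement of $J$, and put
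$$u(P)=\det P\cdot(\Lambda^rP)^{-1}e_{J^c}.$$
By Jacobi's complementary minor identity, the entries of $u$ are, up to sign, minors of $P$ of order $d-r$. The same identity gives
$$u^T(\Lambda^rP)u=(\det P)^2\det\big((P^{-1})_{J^c}\big)=\det P\cdot\det P_J.$$
This is (4) with $m=d-r$, which proves (12).

**(iii) The term $\operatorname{tr}(DR_{d-1}DR_{d-1})$ lies in $\mathcal K_d$.**

For $i\ne j$, Jacobi's identity and (12) give
$$E_{ij}:=Q_{ii}Q_{jj}-Q_{ij}^2=\det P\cdot\det P_{[d]\setminus\{i,j\}}\in\mathcal K_d.$$
Hence also $Q_{ii}Q_{jj}=E_{ij}+Q_{ij}^2\in\mathcal K_d$. By (11), our term equals
$$2\sum_i\delta_i^2\sum_{\substack{j<k\\ j,k\ne i}}Q_{jj}Q_{kk}+\sum_{i<j}\Big(\delta_i^2Q_{jj}^2+\delta_j^2Q_{ii}^2+2\delta_i\delta_jQ_{ij}^2\Big).$$
The first sum lies in $\mathcal K_d$. In the second, a summand with $\delta_i\delta_j\ge0$ is a sum of squares of polynomials of degree $d-1$. A summand with $\delta_i\delta_j<0$ equals
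$$(\delta_iQ_{jj}+\delta_jQ_{ii})^2+2|\delta_i\delta_j|E_{ij}\in\mathcal K_d.$$

Every pair $(k,l)$ not covered by (ii) or (iii) has $k+l\le2d-3$. Together with (i), this gives $q\in\mathcal K_{\alpha_d}$ and proves (c). ∎

## 5. Counterexamples

We now prove the second inclusion in Theorem 1 and the remaining implications of Theorem 3.

Appending independent standard Gaussian coordinates to all the mixtures adds a constant to the entropies concerned. So it suffices to work in dimension $d=\lfloor\alpha\rfloor+1$. Thus $d\ge2$, and either $d-1<\alpha<d$ or $(d,\alpha)=(2,1)$.

Let $\beta=\alpha-1$. Put $\Psi(y)=y^\beta/\beta$ if $\beta>0$, and $\Psi(y)=\log y$ if $\beta=0$. In both cases
$$\Psi^{(d)}(y)=(\beta-1)(\beta-2)\cdots(\beta-d+1)\,y^{\beta-d}<0.\tag{13}$$
Let
$$p(x)=1+\sum_{i=1}^de^{-x_i^2/2}.$$

### 5.1. A Gaussian that detects the sign in (13)

**Lemma 9.** Let $L=-\partial_1^2$ or $L=\partial_1^2\partial_2^2$. There is $\Sigma\succ0$ with $\int\Psi(p)\,L\varphi_\Sigma<0$.

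*Proof.* The fundamental theorem of calculus, applied in each of the variables $e^{-x_i^2/2}$, gives $\Psi(p)=\sum_{J\subseteq[d]}u_J$. Here $u_\emptyset=\Psi(1)$ and
$$u_J(x)=\int_{\prod_{i\in J}[0,\,e^{-x_i^2/2}]}\Psi^{(|J|)}\Big(1+\sum_{i\in J}y_i\Big)\,dy.$$
Each $u_J$ is an even Schwartz function of $(x_i)_{i\in J}$, since it is $\prod_{i\in J}e^{-x_i^2/2}$ times a bounded function with bounded derivatives. So
$$u_J(x)=\int_{\mathbb R^J}e^{i\xi\cdot x}v_J(\xi)\,d\xi$$
with $v_J$ real and Schwartz. By (13), $u_{[d]}<0$, and hence $v_{[d]}(0)<0$.

Let $m(\xi)=\xi_1^2$ or $\xi_1^2\xi_2^2$ be the symbol of $L$. Regard $\mathbb R^J$ as a coordinate subspace of $\mathbb R^d$. The terms with $1\notin J$ contribute nothing, so
$$\int\Psi(p)\,L\varphi_\Sigma=\sum_{J\ni1}I_J,\qquad I_J=\int_{\mathbb R^J}m(\xi)v_J(\xi)e^{-\xi^T\Sigma\xi/2}\,d\xi.$$
Define $\Sigma\succ0$ by
$$\xi^T\Sigma\xi=b^2\xi_1^2+\sum_{i=2}^d\lambda_i^2(\xi_i-\xi_1)^2,\qquad\lambda_i=\lambda^{2^i}.$$
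Put $\Pi=\lambda_2\cdots\lambda_d$. We fix $b>0$ and let $\lambda\to\infty$.

Suppose $1\in J\ne[d]$, and let $j$ be the largest index outside $J$. On $\mathbb R^J$, the quadratic form contains the term $\lambda_j^2\xi_1^2$, and $|mv_J|\le C\xi_1^2$. Integrating first in $\xi_i$ for $i\in J\setminus\{1\}$ and then in $\xi_1$, we get
$$\Pi\,|I_J|\le C\lambda_j^{-3}\prod_{i\notin J}\lambda_i\le C\lambda_j^{-1}\longrightarrow0,$$
because $\lambda_2\cdots\lambda_j\le\lambda_j^2$.

For $J=[d]$, substitute $\xi_1=\eta$ and $\xi_i=\eta+\eta_i/\lambda_i$. With $\mathbf 1=(1,\dots,1)$, dominated convergence gives
$$\Pi\,I_{[d]}\longrightarrow(2\pi)^{(d-1)/2}\int_{\mathbb R}m(\eta\mathbf 1)\,v_{[d]}(\eta\mathbf 1)\,e^{-b^2\eta^2/2}\,d\eta.$$
Here $m(\eta\mathbf 1)$ is $\eta^2$ or $\eta^4$, and $v_{[d]}$ is bounded, continuous and negative at $0$. So the limit is negative when $b$ is large. ∎

### 5.2. Passing to a finite mixture

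Fix $L$ and $\Sigma$ as in Lemma 9. For $T\in[1,\infty]$ put
$$g_T(x)=p(x)\exp\Big(-\frac{x_1^2+x_2^2}{2T^2}-\frac{x_3^2+\dots+x_d^2}{2\rho^2}\Big).$$
By dominated convergence, we can fix $\rho<\infty$ so large that $\int\Psi(g_\infty)L\varphi_\Sigma<0$. (When $d=2$, $\rho$ does not appear.)

For finite $T$ and $0<\varepsilon\le1$, let
$$f=g_T+\varepsilon\varphi_\Sigma.$$
This is a positive combination of $d+2$ centered Gaussian densities. With constants $C$ independent of $T$ and $\varepsilon$,
$$f\le C,\qquad|\Psi(f)|\le C\Big(1+\frac{x_1^2+x_2^2}{T^2}\Big).\tag{14}$$
For $\beta=0$, the second bound uses $d=2$. By dominated convergence again, there is $\kappa>0$ such that
$$\int\Psi(f)\,L\varphi_\Sigma\le-\kappa\qquad\text{for all small }\varepsilon\text{ and all large }T.\tag{15}$$

Below we vary the covariances in $f$ linearly in $t$. The resulting functions $f_t$ have constant total mass, so normalizing them does not affect the signs we compute. For small $t$, they lie between two fixed multiples of Gaussian densities and satisfy $|\partial_t^kf_t|\le C'(1+|x|)^{2k}f_t$ for $k=1,2$. This justifies differentiation under the integral.

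### 5.3. End of the proof of Theorem 3

Let $\alpha>1$ and $L=-\partial_1^2$. Fix $\varepsilon,T$ satisfying (15), and put
$$f_t=g_T+\varepsilon\varphi_{\Sigma+te_1e_1^T},\qquad t\ge0.$$
After normalization, $f_t$ is the density of $X_{A_t}$, where $A_t$ is affine and nondecreasing in $t$. By (15),
$$\frac d{dt}\Big|_{t=0}\int f_t^\alpha=\frac{\alpha\varepsilon}2\int f^\beta\,\partial_1^2\varphi_\Sigma>0.$$
So $h_\alpha(X_{A_t})$ has negative derivative at $0$, and statement 2 fails.

The $f_t$ are uniformly bounded, so $h_\alpha(X_{A_t})$ is bounded below on $[0,\infty)$. A concave function with negative initial slope tends to $-\infty$. Hence concavity fails on some interval $[0,t_1]$, and statement 3 fails. ∎

### 5.4. End of the proof of Theorem 1

Let $L=\partial_1^2\partial_2^2$. Write $f=\sum_jw_j\varphi_{\Sigma_j}$, and put
$$D=e_1e_2^T+e_2e_1^T,\qquad f_t=\sum_jw_j\varphi_{\Sigma_j+tD}.$$
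Then $\partial_tf_t=\partial_1\partial_2f_t$. Let $\Phi(y)=y^\alpha/(\alpha\beta)$ if $\beta>0$, and $\Phi(y)=y\log y-y$ if $\beta=0$. Since $\Phi'=\Psi$,
$$\Theta:=\frac{d^2}{dt^2}\Big|_{t=0}\int\Phi(f_t)=\int\Psi(f)\,Lf+\int f^{\beta-1}(\partial_1\partial_2f)^2.$$
Using (14), (15) and $g_T\ge g_1$, we obtain
$$\Theta\le-\kappa\varepsilon+\int\Psi(f)\,Lg_T+C\int\frac{(\partial_1\partial_2g_T)^2}{g_T}+C\varepsilon\int\frac{(\partial_1\partial_2\varphi_\Sigma)^2}{\varphi_\Sigma}\cdot\frac{\varepsilon\varphi_\Sigma}{g_1+\varepsilon\varphi_\Sigma}.\tag{16}$$
The last term does not depend on $T$, and it is $o(\varepsilon)$ by dominated convergence.

The function $g_T$ is a sum of $d+1$ functions $\gamma=\exp(-\sum x_i^2/(2\sigma_i^2))$. Each has $\sigma_1,\sigma_2\le T$ and $\sigma_1\sigma_2\ge T/\sqrt2$, and $\sigma_i\le\rho$ for $i\ge3$. By scaling,
$$\int\Big(1+\frac{x_1^2+x_2^2}{T^2}\Big)|L\gamma|+\int\frac{(\partial_1\partial_2\gamma)^2}{\gamma}\le\frac C{\sigma_1\sigma_2}=O(1/T).$$
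By Cauchy–Schwarz, $(\partial_1\partial_2g_T)^2/g_T\le\sum_\gamma(\partial_1\partial_2\gamma)^2/\gamma$. Together with (14), this shows that the two middle terms of (16) are $O(1/T)$.

Choose $\varepsilon$ small and then $T$ large. We get $\Theta<0$. If $\alpha>1$, then $\int f_t^\alpha$ has negative second derivative at $0$, and so does its logarithm. If $\alpha=1$, then $\int f_t\log f_t$ has negative second derivative at $0$. In both cases, the entropy $h_\alpha$ of the normalized $f_t$ has *positive* second derivative at $0$.

It remains to realize $f_t$ as a weighted sum. Choose $\eta>0$ with $\Sigma_j\succ2\eta I$ for all $j$. Take three independent vectors:

- $X_1$ is the mixture whose covariance is $2(\Sigma_j-2\eta I)$ with probability $w_j/\sum_kw_k$;
- $X_2$ and $X_3$ are Gaussian, with the positive definite covariances $2\eta(2I+D)$ and $2\eta(2I-D)$.

For $s=(\frac12,\frac14+\tau,\frac14-\tau)$, the density of $\sum\sqrt{s_i}X_i$ is proportional to $f_{4\eta\tau}$. So (1) is not concave, and $\alpha\notin\mathcal A_d$. ∎

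### 5.5. Proof of Theorem 4

Fix $t\in[0,1]$ and put $a=3t$, $b=1-t$. Write the density of $Y=\sqrt tX_1+\sqrt{1-t}X_2$ as $(1+r_\varepsilon)\varphi_I$.

Expand in $\varepsilon$ using the heat equation. The first-order terms and the mixed second-order term cancel on averaging over the signs. Hence, pointwise,
$$\frac{r_\varepsilon}{\varepsilon^2}\longrightarrow w=\frac{\big[a^2(\partial_1^2-\partial_2^2)^2+4b^2\partial_1^2\partial_2^2\big]\varphi_I}{8\varphi_I}.$$
In terms of the monic Hermite polynomials $H_k$,
$$8w=a^2\big(H_4(x_1)+H_4(x_2)\big)+(4b^2-2a^2)H_2(x_1)H_2(x_2).$$
Orthogonality gives
$$\int w^2\varphi_I=\frac{48a^4+4(4b^2-2a^2)^2}{64}=a^4-a^2b^2+b^4.$$

Since $Y$ has covariance $I$,
$$\log(2\pi e)-h_1(Y)=\int\big[(1+r_\varepsilon)\log(1+r_\varepsilon)-r_\varepsilon\big]\varphi_I.$$
The bracket lies between $0$ and $r_\varepsilon^2$. Taylor's theorem gives $|r_\varepsilon|\le C\varepsilon^2e^{|x|^2/8}$ for small $\varepsilon$. By dominated convergence,
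$$\frac{2}{\varepsilon^4}\big(\log(2\pi e)-h_1(Y)\big)\longrightarrow81t^4-9t^2(1-t)^2+(1-t)^4.$$
This polynomial has second derivative $-6$ at $t=0$. So it strictly violates the convexity inequality at some three points of $[0,1]$. For all small $\varepsilon$, the entropy violates concavity at the same three points. ∎

## 6. Proof of Theorem 5

We have $\bar A^{1/2}\mathcal I(X)\bar A^{1/2}=\mathcal I(\bar A^{-1/2}X)$, so we may assume $A=B$ and $\mathbb EB=I$. Put $s_i=a_i^2$ and $V=\sum s_iB_i$, where the $B_i$ are independent copies of $B$. Then $\sum a_iX_i$ has the law of $X_V$.

The Cramér–Rao inequality and [EG, Corollary 6] state that
$$(\mathbb EV)^{-1}\preceq\mathcal I(X_V)\preceq\mathbb EV^{-1}.$$
Since $\mathbb EV=I$, it suffices to bound $\|\mathbb EV^{-1}-I\|$.

By operator convexity of the inverse, $I\preceq\mathbb EV^{-1}\preceq\mathbb EB^{-1}$. Hence $m_-\ge1$ and $\|\mathbb EV^{-1}-I\|\le m_-$. If some $s_i>1/2$, then $\sum s_i^{1+\delta}\ge1/4$, and we are done.

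Now assume that all $s_i\le1/2$. Put
$$U_i=\sum_{j\ne i}s_jB_j,\qquad V_i=U_i+s_iI,\qquad T_i=\|U_i^{-1}\|.$$
These are independent of $B_i$. Operator convexity gives $T_i\le(1-s_i)^{-2}\sum_{j\ne i}s_j\|B_j^{-1}\|$. By Minkowski's inequality,
$$\mathbb ET_i^{1+\delta}\le(1-s_i)^{-1-\delta}m_-\le4m_-.$$

By independence, $\mathbb E[(I-B_i)V_i^{-1}]=0$. Therefore
$$\mathbb EV^{-1}-I=\mathbb E[(I-V)V^{-1}]=\sum_is_i\,\mathbb E\big[(I-B_i)(V^{-1}-V_i^{-1})\big].$$
Both $V^{-1}$ and $V_i^{-1}$ lie between $0$ and $T_iI$, and their difference is $s_iV^{-1}(I-B_i)V_i^{-1}$. So
$$\|V^{-1}-V_i^{-1}\|\le\min\big\{T_i,\ s_i\|B_i-I\|T_i^2\big\}\le s_i^\delta\|B_i-I\|^\delta\,T_i^{1+\delta}.$$
Using independence once more,
$$\|\mathbb EV^{-1}-I\|\le4m_+m_-\sum_is_i^{1+\delta}.\qquad∎$$
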